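\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Relations between Heegner points]{Relations between Heegner points on $X_{0}(N)$ and class group characters of large order}
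\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a newform of weight $2$, and let $D<0$ be a large fundamental discriminant, coprime to the level, for which the class group twists of $G$ have odd functional equation. We show that $L'(G,\chi,1)\neq 0$ for every class group character $\chi$ with $|\ker\chi|\,\omega(\ord\chi)^{2}\leq(\log|D|)^{7/10}$. The proof requires a zero-free region for the Dirichlet $L$-function of $D$. This is classical outside a sparse set of $D$, and it follows for all $D$ from the recently announced quasi-Riemann hypothesis. As an application, if the class group is nearly cyclic and the class number $h$ has few prime factors, then the Heegner points of discriminant $D$ generate a group of rank $(1-o(1))h$. A version for central values is included.
\end{abstract}

\maketitle

\section{Introduction}

The divisors of Borcherds products give relations between Heegner divisors in the Jacobian of $X_{0}(N)$, and Borcherds \cite{borcherds} showed that these relations account for the Gross--Kohnen--Zagier theorem. There are further relations. Building on \cite{bruinierono}, Bruinier and Schwagenscheidt \cite{bs} realized all of them by generalized Borcherds products and described them in terms of vanishing central derivatives of $L$-functions. A Heegner divisor of fundamental discriminant $D$ is a sum of $h=h(D)$ conjugate points, and one would like to know the relations between these points themselves. By the Gross--Zagier formula \cite{gz} they are governed by the derivatives $L'(G,\chi,1)$, where $G$ is a newform of weight $2$ and $\chi$ is a character of the class group. These are expected to vanish only rarely. Templier \cite{templier} proved that the Heegner points generate a group of rank at least $|D|^{\delta}$ for some small $\delta>0$, and Michel and Venkatesh \cite{mv} obtained the corresponding count for central values. See also \cite{burungaletian}. Such counts do not say which characters give a non-zero value. Results of Andr\'e--Oort type \cite{pilatsimerman} exclude relations with a bounded number of terms, and the theorems of Cornut \cite{cornut} and Vatsal \cite{vatsal} concern a fixed field. For Dirichlet characters the picture is more precise: Chinta \cite{chinta} showed that $L(E,\chi,1)\neq0$ for every character of large prime conductor $q$ and of order at least $q^{7/8+\delta}$. In this paper we prove a theorem of this kind for class group characters of a varying imaginary quadratic field, and we apply it to relations between Heegner points. The precise statements follow.

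\subsection{Characters of large order}
Fix a newform $G(z)=\sum_{n\geq1}\lambda(n)\sqrt{n}\,e^{2\pi inz}$ of weight $2$ for $\Gamma_{0}(N)$. Let $D<-4$ be a fundamental discriminant coprime to $N$, let $\varepsilon_{D}=\left(\frac{D}{\cdot}\right)$, and let $\Cl(D)$ be the class group of $K=\Q(\sqrt{D})$, of order $h$. For a character $\chi$ of $\Cl(D)$ we write $L(G,\chi,s)$ for the Rankin--Selberg $L$-function of $G$ and $\chi$, with center $s=1$. The sign in its functional equation is $-\varepsilon_{D}(N)$. We let $\omega(n)$ be the number of distinct prime factors of $n$.

We will use the condition
\begin{equation}\label{Z}\tag{Z}
L(\varepsilon_{D},s)\neq0\quad\text{for }\Re(s)>9/10,\ |\Im(s)|\leq|D|.
\end{equation}
By the zero density estimate in \cite{montgomery}, Theorem~12.2, it fails for at most $O(X^{3/4})$ discriminants with $|D|\leq X$. The main theorem of the preprint \cite{openai} states that no Dirichlet $L$-function vanishes for $\Re(s)>7/8$, which gives \eqref{Z} for \emph{every} $D$. We keep \eqref{Z} as a hypothesis so that our proofs do not depend on that preprint.

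\begin{Theorem}\label{main theorem}
There is a constant $D_{0}$, depending only on $G$, with the following property. Suppose that $|D|\geq D_{0}$, that $\varepsilon_{D}(N)=1$, and that \eqref{Z} holds. Then $L'(G,\chi,1)\neq0$ for every character $\chi$ of $\Cl(D)$ such that
\[
|\ker\chi|\cdot\omega(\ord\chi)^{2}\leq(\log|D|)^{7/10}.
\]
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item The size of the exponent matters. Genus theory forces $|\ker\chi|\geq2^{\omega(D)-2}$, which is $(\log|D|)^{\log2+o(1)}$ for almost all $D$, and $\log2=0.693\ldots$ is just below $7/10$. For the same reason, results on relations of bounded length cannot reach any character of a typical class group.
\item Suppose that $G$ belongs to an elliptic curve $E/\Q$, and let $H$ be the Hilbert class field of $K$. By \cite{yzz} and \cite{nekovar}, the $\chi$-part of $E(H)\otimes\C$ has dimension one for every $\chi$ as in the theorem.
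\end{enumerate}
\end{Remark}

Like Rohrlich \cite{rohrlich} and Chinta, we average over the Galois conjugates of $\chi$. This leads to sums of $\lambda(n)$ over the values of an arbitrary binary quadratic form of discriminant $D$. Such sums are familiar from the mixing conjecture of Michel and Venkatesh, see \cite{khayutin,bbk,kim}, and we do not know how to save a power of $|D|$ in them. Instead we take absolute values and save a power of $\log|D|$ with a sieve. This idea is due to Holowinsky \cite{holowinsky}, and sieve bounds of this kind were applied to Heegner points in \cite{khayutin,bbk}. The saving is too small to evaluate the Galois average in general. However, the derivatives are non-negative, so we can bound the average from below by a second sieve, applied to the exponent $k$ in $\chi^{k}$. For this we use Iwaniec's work on Jacobsthal's problem \cite{iwaniec}, together with the fact that ideals of small norm are sparse in every subgroup of $\Cl(D)$.

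\subsection{Modular forms whose divisor is supported on Heegner points}
Assume now that $X_{0}(N)$ has positive genus and that all primes dividing $N$ split in $K$. Fix a Heegner point of discriminant $D$ on $X_{0}(N)$, and let $z_{\sigma}$, $\sigma\in\Cl(D)$, be its conjugates over $K$. For every $m=(m_{\sigma})\in\Z^{\Cl(D)}$ there is a meromorphic modular form $F_{m}$ of weight $0$ for $\Gamma_{0}(N)$, with a unitary multiplier system, whose divisor is $\sum_{\sigma}m_{\sigma}(z_{\sigma}-\infty)$. It is unique up to a constant factor. Its multiplier system has finite order exactly if this divisor is torsion in the Jacobian. We let $\Lambda_{D}$ be the lattice of all $m$ for which this happens, and we write $e$ for the exponent of $\Cl(D)$.

\begin{Theorem}\label{relations theorem}
Let $\delta>0$. Suppose that \eqref{Z} holds and that $|D|$ is sufficiently large in terms of $N$ and $\delta$.
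\begin{enumerate}
\item If $h/e\leq(\log|D|)^{7/10-\delta}$, then
\[
\rank\Lambda_{D}\ll_{N,\delta}h\,\frac{\log(2\omega(h))}{\log\log|D|}.
\]
\item If $h=t\ell$ with a prime $\ell$ and $t\leq(\log|D|)^{7/10-\delta}$, then every $m\in\Lambda_{D}$ is constant on the cosets of the subgroup of order $\ell$. In particular, $\rank\Lambda_{D}\leq t$.
\end{enumerate}
Both statements also hold for the lattice of relations, modulo torsion, between the images of the $z_{\sigma}-\infty$ on an elliptic curve of conductor $N$.
\end{Theorem}

\begin{Remark}
\begin{enumerate}
\item If $\omega(h)=(\log|D|)^{o(1)}$ in (1), then the Heegner points generate a group of rank $(1-o(1))h$. If $t$ is the number of genera in (2), then all relations are relations between sums over genera, that is, between the twisted Heegner divisors studied in \cite{bruinierono,bs}.
\item The heuristics of Cohen and Lenstra \cite{cohenlenstra} suggest that almost all $D$ satisfy $h/e=(\log|D|)^{\log2+o(1)}$ and $\omega(h)=(\log|D|)^{o(1)}$. Our hypotheses involve only the structure of the class group, but we cannot prove that infinitely many class groups satisfy them. We also prove nothing about characters whose kernel is as large as a power of $|D|$.
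\end{enumerate}
\end{Remark}

\subsection{Central values}
If the sign is $+1$, then the main term in our argument is smaller by a factor $\log|D|$. We still obtain a result for each individual character, provided that we discard a thin set of discriminants.

\begin{Theorem}\label{values theorem}
Let $A>0$. For all but $O_{G,A}(X(\log X)^{-A})$ of the fundamental discriminants $-X\leq D<0$ with $\varepsilon_{D}(N)=-1$, we have $L(G,\chi,1)\neq0$ for every character $\chi$ of $\Cl(D)$ such that
\[
|\ker\chi|\cdot\omega(\ord\chi)^{2}\leq(\log|D|)^{3/20}.
\]
\end{Theorem}

Genus theory restricts this theorem to discriminants with few prime factors. The exceptional set is small enough to have density zero among the prime discriminants.

In Section~\ref{section twists} we collect the facts on $L(G,\chi,s)$ that we need and express its central value or derivative as a sum over primitive ideals. Section~\ref{section ideals} contains estimates for primitive ideals in an ideal class and in a subgroup. Theorems~\ref{main theorem} and~\ref{values theorem} are proved in Section~\ref{section main proof}, and Theorem~\ref{relations theorem} in Section~\ref{section relations proof}.

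\section{Class group twists of newforms}\label{section twists}

We put $\LL=\log|D|$ and define $\nu\in\{0,1\}$ by $(-1)^{\nu}=-\varepsilon_{D}(N)$. Implied constants may depend on $G$. The symbol $o(1)$ refers to $|D|\to\infty$ and is uniform in characters, classes and ideals. We write $\tau$ for the divisor function, so that $|\lambda(n)|\leq\tau(n)$. The words split and ramified refer to $K$.

For $\Re(u)>1/2$ we have
\[
L(G,\chi,1+u)=L^{(N)}(\varepsilon_{D},1+2u)\sum_{\fa}\chi(\fa)\lambda(\Nm\fa)\,\Nm\fa^{-1/2-u},
\]
where $\fa$ runs over the non-zero integral ideals of $K$, and the superscript removes the Euler factors at the primes dividing $N$. With $R=N|D|/4\pi^{2}$, the function
\[
\Phi(u)=R^{u}\,\Gamma(1+u)^{2}L(G,\chi,1+u)
\]
is entire, decays rapidly in vertical strips, and satisfies $\Phi(-u)=(-1)^{\nu}\Phi(u)$. We need the following consequences of the formulas of Gross--Zagier and Waldspurger, in the generality of \cite{yzz} and \cite{cst}.

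\begin{Theorem}[\cite{gz,waldspurger,yzz,cst}]\label{theorem gz}
We have $L^{(\nu)}(G,\chi,1)\geq0$. For every automorphism $\iota$ of $\C$, the number $L^{(\nu)}(G,\chi,1)$ vanishes if and only if $L^{(\nu)}(G^{\iota},\chi^{\iota},1)$ does. If all primes dividing $N$ split, then $L'(G,\chi,1)$ is a positive multiple of the N\'eron--Tate height of the $G$-isotypical component of $\sum_{\sigma}\overline{\chi}(\sigma)(z_{\sigma}-\infty)$.
\end{Theorem}

Condition \eqref{Z} enters only through the next lemma.

\begin{Lemma}\label{lemma Z}
If \eqref{Z} holds, then
\[
\sum_{\substack{p\leq|D|\\ p\text{ split}}}\frac1p=\Big(\frac12+o(1)\Big)\log\LL,\qquad L(\varepsilon_{D},1)=\LL^{o(1)},\qquad\frac{L'}{L}(\varepsilon_{D},1)\ll\log\LL.
\]
\end{Lemma}

\begin{proof}
The explicit formula (\cite{davenport}, Chapter~19), truncated at height $\min(x,|D|)$, gives
\[
\sum_{n\leq x}\Lambda(n)\varepsilon_{D}(n)\ll\big(x^{9/10}+x/|D|\big)\log^{2}(|D|x).
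\]
This is $O(x/\log^{3}x)$ if $x\geq\LL^{30}$ and $\log x\leq|D|^{1/6}$. For larger $x$ the same bound follows from the Siegel--Walfisz theorem. By partial summation, the primes $p>\LL^{30}$ contribute $O(1)$ to every partial sum of $\sum\varepsilon_{D}(p)/p$ and of $\sum\varepsilon_{D}(p)(\log p)/p$. The smaller primes contribute $O(\log\log\LL)$ and $O(\log\LL)$, respectively. Since also $\sum_{p\mid D}1/p\ll\log\log\LL$, the three claims follow.
\end{proof}

An integral ideal is called \emph{primitive} if it is not divisible by a rational integer greater than $1$. In order to pass to such ideals we put
\[
Z(u)=L^{(N)}(\varepsilon_{D},1+2u)\sum_{j\geq1}\frac{\lambda(j^{2})}{j^{1+2u}},\qquad
\lambda_{u}(a)=\sum_{\substack{d\mid a\\(d,N)=1}}\mu(d)\lambda(d)\lambda(a/d)\prod_{p\mid d}\frac{1}{p^{1+2u}+1}.
\]
The Hecke relations show that
\begin{equation}\label{eq hecke}
\sum_{j\geq1}\frac{\lambda(aj^{2})}{j^{1+2u}}=\lambda_{u}(a)\sum_{j\geq1}\frac{\lambda(j^{2})}{j^{1+2u}}.
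\end{equation}
Indeed, for $a=p^{k}$ with $p\nmid N$, $k\geq1$, and $x=p^{-1-2u}$, both $\lambda_{u}(a)$ and the quotient of the two series equal $(\lambda(p^{k})-x\lambda(p^{k-2}))/(1+x)$, where $\lambda(p^{-1})=0$. For $p\mid N$ both equal $\lambda(p)^{k}$.

By results of Rankin and Shimura \cite{shimura}, the series $\sum\lambda(j^{2})j^{-1-2u}$ continues holomorphically to $\Re(u)\geq-1/8$ with polynomial growth, and it is positive at $u=0$. We let $g$ be the multiplicative function with $g(p^{k})=\sup_{\Re(u)\geq-1/8}|\lambda_{u}(p^{k})|$. Then
\begin{equation}\label{eq g}
g(p)\leq|\lambda(p)|+O(p^{-3/4}),\qquad g(a)\leq\tau(a)^{3}.
\end{equation}
Finally we set $C=2Z(0)\LL^{\nu}$. Under \eqref{Z} we have $C=\LL^{\nu+o(1)}$ by Lemma~\ref{lemma Z}.

\begin{Lemma}\label{lemma afe}
Assume \eqref{Z}. There are numbers $B(a)$, independent of $\chi$, such that
\[
L^{(\nu)}(G,\chi,1)=\sum_{\fa\text{ primitive}}\chi(\fa)B(\Nm\fa)
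\]
and
\begin{align}
B(a)&\ll\frac{g(a)}{\sqrt a}\min\big((|D|/a)^{1/4},\,|D|/a\big),\label{eq long}\\
B(a)&=C\Big(\frac{\lambda_{0}(a)}{\sqrt a}+O\big(a^{-1/3}\LL^{-1+o(1)}\big)\Big).\label{eq short}
\end{align}
\end{Lemma}

\begin{proof}
The functional equation gives $L^{(\nu)}(G,\chi,1)=\frac{1}{\pi i}\int_{(2)}\Phi(u)u^{-\nu-1}du$. We write each ideal as a rational integer times a primitive ideal and use \eqref{eq hecke}. This gives the expansion with
\[
B(a)=\frac{1}{\pi i\sqrt a}\int_{(2)}Z(u)\lambda_{u}(a)\Gamma(1+u)^{2}(R/a)^{u}\frac{du}{u^{\nu+1}}.
\]
Since $Z(u)\ll1$ for $\Re(u)\geq1/4$, the lines $\Re(u)=1/4$ and $\Re(u)=1$ yield \eqref{eq long}.

Next we move the contour to $\Re(u)=-1/8$. There, Burgess' bound (\cite{ik}, Theorem~12.9) and the Phragm\'en--Lindel\"of principle give $Z(u)\ll|D|^{3/32+o(1)}(1+|u|)^{O(1)}$. Hence the new integral contributes $O(g(a)a^{-3/8}|D|^{-1/40})$. The pole at $u=0$ contributes $C\lambda_{0}(a)/\sqrt a$ if $\nu=0$. If $\nu=1$, it contributes
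\[
\frac{2Z(0)}{\sqrt a}\Big(\lambda_{0}(a)\Big(\log\frac Ra+\frac{Z'}{Z}(0)+2\Gamma'(1)\Big)+\frac{\partial}{\partial u}\lambda_{u}(a)\Big|_{u=0}\Big).
\]
Here $Z'(0)/Z(0)\ll\log\LL$ by Lemma~\ref{lemma Z}, and the last derivative is $O(g(a))$ by Cauchy's estimate. This proves \eqref{eq short}.
\end{proof}

\section{Estimates for primitive ideals}\label{section ideals}

In this section all ideals denoted by $\fa,\fb,\fc,\fd$ are primitive. We call a primitive ideal \emph{short} if its norm is less than $\sqrt{|D|}/2$, and \emph{ambiguous} if it is a (possibly empty) product of distinct ramified prime ideals.

\begin{Lemma}\label{lemma counting}
Let $\sigma\in\Cl(D)$.
\begin{enumerate}
\item The class $\sigma$ contains at most one short ideal.
\item The number of $\fa\in\sigma$ with $\Nm\fa\leq Y$ is $O(1+Y/\sqrt{|D|})$.
\item Let $|D|^{4/5}\leq Y\leq|D|^{2}$ and $z\leq|D|^{1/20}$. The number of $\fa\in\sigma$ with $\Nm\fa\leq Y$ whose norm has no prime factor $p\leq z$ is
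\[
\ll1+\frac{Y}{\sqrt{|D|}}(\log\LL)^{2}\exp\Big(-\sum_{p\leq z\text{ split}}\frac2p\Big).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
The primitive ideals in $\sigma$ correspond to the pairs $\pm v$ of primitive vectors in $\Z^{2}$. Their norms are the values of a reduced form
\[
Q(x,y)=ax^{2}+bxy+cy^{2}=a\Big(x+\frac{by}{2a}\Big)^{2}+\frac{|D|}{4a}y^{2},\qquad a\leq\sqrt{|D|/3}.
\]
Linearly independent vectors satisfy $Q(v)Q(w)\geq|D|/4$, which proves (1).

The row $y=0$ gives one ideal. The other vectors with $Q(x,y)\leq Y$ lie in at most $4\sqrt{aY/|D|}$ rows, and in each row $x$ is confined to an interval of length $2\sqrt{Y/a}$. If there is such a row at all, then this length is at least $1$. This proves (2).

In (3) the intervals have length at least $z^{2}$. In the row $y\neq0$ we remove two residue classes for $x$ modulo each split prime $p\leq z$ with $p\nmid2ay$. By the upper bound sieve (\cite{hr}, Theorem~2.2), the number of remaining $x$ is $O(\sqrt{Y/a}\prod(1-2/p))$, where the product runs over these primes. The primes dividing $2ay$ account for a factor $O((\log\LL)^{2})$, since $|ay|\leq|D|^{2}$.
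\end{proof}

The saving in the next estimate is measured by
\[
\Delta=\exp\Big(\sum_{p\leq|D|\text{ split}}\frac{2|\lambda(p)|-2}{p}\Big).
\]
Note that $\Delta\gg\LL^{-2}$. The proof follows the method of \cite{holowinsky}.

\begin{Proposition}\label{proposition sieve}
For $\sigma\in\Cl(D)$ and $|D|^{9/10}\leq Y\leq|D|^{2}$ we have
\[
\sum_{\substack{\fa\in\sigma\\ \Nm\fa\leq Y}}g(\Nm\fa)\leq\frac{Y}{\sqrt{|D|}}\,\Delta\,\LL^{o(1)}.
\]
\end{Proposition}

\begin{proof}
Fix $\delta>0$ and put $z=|D|^{1/(\delta\log\LL)}$. Write $\fa=\fb\fc$, where all prime factors of $\Nm\fb$ are at most $z$ and all prime factors of $\Nm\fc$ exceed $z$. Then $\Nm\fc$ has at most $2\delta\log\LL$ prime factors, counted with multiplicity, so $g(\Nm\fc)\leq\LL^{5\delta}$ by \eqref{eq g}.

First let $\Nm\fb\leq|D|^{1/10}$. For fixed $\fb$ we count the ideals $\fc$ by Lemma~\ref{lemma counting}~(3). The term $1$ in that bound contributes $O(|D|^{1/5})$ in total, which is admissible. By \eqref{eq g},
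\[
\sum_{\fb}\frac{g(\Nm\fb)}{\Nm\fb}\leq\LL^{o(1)}\exp\Big(\sum_{p\leq z\text{ split}}\frac{2|\lambda(p)|}{p}\Big).
\]
The primes between $z$ and $|D|$ change $\Delta$ by a factor $\LL^{o(1)}$. Hence this part of the sum is at most $Y|D|^{-1/2}\Delta\LL^{5\delta+o(1)}$.

If $\Nm\fb>|D|^{1/10}$, then $\fb$ has a divisor $\fd$ with $|D|^{1/10}<\Nm\fd\leq z|D|^{1/10}$. Fix $A>0$ and put $\alpha=A/\log z$. By Lemma~\ref{lemma counting}~(2), the number of these $\fa$ is
\[
\ll\frac{Y}{\sqrt{|D|}}\sum_{\fd}\frac{1}{\Nm\fd}\leq\frac{Y}{\sqrt{|D|}}\,|D|^{-\alpha/10}\prod_{p\leq z}(1-p^{\alpha-1})^{-2}\ll_{A}\frac{Y}{\sqrt{|D|}}\,\LL^{2-A\delta/10}.
\]
On the other hand, $\tau(n)^{6}\ll\sum_{d\mid n,\,d\leq n^{1/4}}\tau(d)^{O(1)}$ by \cite{landreau}. Every divisor of $\Nm\fa$ is the norm of a divisor of $\fa$, and $Y^{3/4}\geq\sqrt{|D|}$. So Lemma~\ref{lemma counting}~(2) also gives
\[
\sum_{\substack{\fa\in\sigma\\ \Nm\fa\leq Y}}g(\Nm\fa)^{2}\ll\frac{Y}{\sqrt{|D|}}\sum_{\Nm\fd\leq Y^{1/4}}\frac{\tau(\Nm\fd)^{O(1)}}{\Nm\fd}\ll\frac{Y}{\sqrt{|D|}}\,\LL^{O(1)},
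\]
with an absolute exponent. For $A$ large enough, the Cauchy--Schwarz inequality shows that the second part of the sum is $O(Y|D|^{-1/2}\LL^{-2})$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

Short ideals can make a large contribution to a single class. Apart from the ambiguous ones, they contribute little on average over any subgroup.

\begin{Lemma}\label{lemma subgroup}
Let $U$ be a subgroup of $\Cl(D)$. Then
\[
\sum_{\fa}\Nm\fa^{-1/3}\ll\frac{|U|}{\LL}\prod_{p\mid D}(1+p^{-1/3}),
\]
where $\fa$ runs over the short ideals which are not ambiguous and whose class lies in $U$.
\end{Lemma}

\begin{proof}
Write $\fa=\fr\fs$, with $\fr$ ambiguous and $\fs\neq(1)$ coprime to $D$. Fix $\fr$, and for $T\geq2$ let $S$ be the set of those $\fs$ with $\Nm\fs\leq T$ which occur. It suffices to show that
\begin{equation}\label{eq sparse}
|S|\ll|U|\,\frac{\log T}{\LL},
\end{equation}
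since we can then sum over $T=2,4,8,\dots$ and over $\fr$. For $T>|D|^{1/5}$ this follows from Lemma~\ref{lemma counting}~(1).

Let $T\leq|D|^{1/5}$. The primitive ideals coprime to $D$ form a group, where the product is followed by the removal of the largest rational factor. This group is free abelian, with one generator for each split prime. Non-empty finite subsets of a torsion-free abelian group satisfy $|S_{1}S_{2}|\geq|S_{1}|+|S_{2}|-1$. Hence there are more than $j|S|$ distinct products of $j$ elements of $S\cup\{(1)\}$. Their squares are again distinct and have norm at most $T^{2j}$. The classes of these squares lie in $U$, because $\fs^{2}$ is equivalent to $\fa^{2}$. For $j=\lfloor\LL/(5\log T)\rfloor$ and large $|D|$ the squares are short, so they lie in distinct classes. Thus $j|S|\leq|U|$, which gives \eqref{eq sparse}.
\end{proof}

\section{Proof of Theorems \ref{main theorem} and \ref{values theorem}}\label{section main proof}

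We begin by estimating $\Delta$. For an individual $D$ we cannot exclude that the split primes are those where $|\lambda(p)|$ is largest. This worst case determines the exponent $7/10$.

\begin{Lemma}\label{lemma delta}
\begin{enumerate}
\item If \eqref{Z} holds, then $\Delta\ll\LL^{0.2996}$.
\item For every $A>0$, all but $O_{A}(X(\log X)^{-A})$ of the $D$ with $|D|\leq X$ satisfy \eqref{Z} and $\Delta\leq\LL^{-0.151}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $G$ does not have complex multiplication, then the $\lambda(p)$ are equidistributed in $[-2,2]$ for the measure $\frac{1}{2\pi}\sqrt{4-x^{2}}\,dx$, by \cite{blght}. In particular $|\lambda(p)|$ has mean value $8/(3\pi)<0.8489$ over the primes, and $\max(|\lambda(p)|-4/5,0)$ has mean value
\[
\frac{8}{3\pi}\Big(\frac{21}{25}\Big)^{3/2}-\frac{4}{5\pi}\Big(2\arccos\frac25-\frac{4\sqrt{21}}{25}\Big)=0.24978\ldots
\]
For large $|D|$, Lemma~\ref{lemma Z} and partial summation give
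\[
\sum_{p\leq|D|\text{ split}}\frac{|\lambda(p)|-1}{p}\leq-\frac15\sum_{p\leq|D|\text{ split}}\frac1p+\sum_{p\leq|D|}\frac{\max(|\lambda(p)|-4/5,0)}{p}\leq0.1498\log\LL.
\]
If $G$ has complex multiplication, then $|\lambda(p)|$ has mean value $2/\pi$ by Hecke's equidistribution theorem. The left-hand side is then at most $(2/\pi-1/2+o(1))\log\LL$, which is smaller. This proves (1).

For (2) we may assume $X/2<|D|\leq X$. Put $b_{p}=|\lambda(p)|-1$. In both cases above,
\[
\log\Delta=\sum_{\substack{p\leq|D|\\p\nmid D}}\frac{b_{p}(1+\varepsilon_{D}(p))}{p}\leq(-0.1511+o(1))\log\LL+\sum_{p\leq|D|}\frac{b_{p}\varepsilon_{D}(p)}{p}.
\]
Let $y=\exp((\log\log X)^{2})$. The primes outside $(y,X^{1/4}]$ contribute $o(\log\LL)$ to the last sum. For distinct odd primes $p,p'$, the sum of $\big(\frac{d}{pp'}\big)$ over any interval is $O(pp')$. Therefore
\[
\sum_{-X\leq d<0}\Big|\sum_{y<p\leq X^{1/4}}\frac{b_{p}}{p}\Big(\frac dp\Big)\Big|^{2}\ll\frac Xy+X^{1/2}.
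\]
So the inner sum is at most $1$ in absolute value, with $O(X/y)$ exceptions. Condition \eqref{Z} excludes only $O(X^{3/4})$ further discriminants.
\end{proof}

Next we need a lower bound sieve whose complexity depends only on the number of sifting primes, and not on their size. It is due to Iwaniec \cite{iwaniec}. We include the short deduction from the linear sieve.

\begin{Lemma}\label{lemma jacobsthal}
Let $\delta>0$, and let $P$ be a product of $r\geq0$ distinct primes. There are real numbers $\theta_{d}$, for $d\mid P$, such that $\theta_{1}=1$, $\sum_{d\mid k}\theta_{d}\leq0$ for all $k\mid P$ with $k>1$, and
\[
\sum_{d\mid P}|\theta_{d}|\ll_{\delta}(r+1)^{2+\delta},\qquad\sum_{d\mid P}\frac{\theta_{d}}{d}\gg_{\delta}\frac{1}{\log(r+2)}.
\]
\end{Lemma}

\begin{proof}
For bounded $r$ take $\theta_{d}=\mu(d)$. For large $r$, let $p_{1}<\dots<p_{r}$ be the first $r$ primes. For $P=p_{1}\cdots p_{r}$ we take the lower bound weights of the linear sieve of level $p_{r}^{2+\delta/2}$, see \cite{fi}, Chapters~11 and~12. They are bounded by $1$, they satisfy the sign condition, and $\sum\theta_{d}/d\gg_{\delta}\prod(1-1/p_{i})$.

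For a general $P=q_{1}\cdots q_{r}$ with $q_{1}<\dots<q_{r}$, we transport these weights along $p_{i}\mapsto q_{i}$. We have
\[
\prod_{q\mid P}\Big(1-\frac1q\Big)^{-1}\sum_{d\mid P}\frac{\theta_{d}}{d}=\sum_{k\mid P}\frac{1}{\varphi(k)}\sum_{d\mid k}\theta_{d}.
\]
The terms with $k>1$ are not positive, so the right-hand side does not decrease when $p_{i}$ is replaced by $q_{i}\geq p_{i}$. Finally, $\prod(1-1/q_{i})\gg1/\log(r+2)$.
\end{proof}

Both theorems are special cases of the following statement.

\begin{Proposition}\label{proposition general}
Let $\delta>0$. Suppose that \eqref{Z} holds and that $|D|$ is sufficiently large in terms of $G$ and $\delta$. Then $L^{(\nu)}(G,\chi,1)\neq0$ for every $\chi$ with
\[
|\ker\chi|\cdot\omega(\ord\chi)^{2}\leq\LL^{-\delta}\min(\LL,\LL^{\nu}/\Delta).
\]
Here, as in Theorems~\ref{main theorem} and~\ref{values theorem}, the factor $\omega(\ord\chi)$ is read as $1$ if $\chi$ is trivial.
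\end{Proposition}

\begin{proof}
Put $n=\ord\chi$, $\kappa=|\ker\chi|$ and $\eta=\LL^{-1}+\Delta\LL^{-\nu}$. Since $\kappa\leq\LL$ and $h=|D|^{1/2+o(1)}$, we have $n>1$. By genus theory $2^{\omega(D)-2}\leq\kappa$. Hence $\omega(D)\ll\log\LL$, and so
\begin{equation}\label{eq ramified}
\sum_{p\mid D}p^{-1/3}=o(\log\LL).
\end{equation}

\emph{Step 1: the contribution of one class.} For $\sigma\in\Cl(D)$ let $A(\sigma)$ be the sum of $B(\Nm\fa)$ over the primitive ideals $\fa\in\sigma$. By Lemma~\ref{lemma afe},
\[
L^{(\nu)}(G,\chi^{k},1)=\sum_{\sigma}\chi(\sigma)^{k}A(\sigma)\qquad(k\in\Z).
\]
We divide the ideals which are not short into dyadic ranges $Y/2<\Nm\fa\leq Y$ and use \eqref{eq long}. If $|D|^{9/10}\leq Y\leq|D|^{2}$, then by Proposition~\ref{proposition sieve} such a range contributes at most
\[
\Delta\LL^{o(1)}\min\big((Y/|D|)^{1/4},(|D|/Y)^{1/2}\big).
\]
For the other $Y$, Lemma~\ref{lemma counting}~(2) and \eqref{eq g} give the same bound with $O(Y^{1/200})$ in place of $\Delta\LL^{o(1)}$. These ranges contribute $O(|D|^{-1/50})$ in total. Together with \eqref{eq short} and Lemma~\ref{lemma counting}~(1) we obtain
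\begin{equation}\label{eq class}
\frac{A(\sigma)}{C}=\sum_{\fa\in\sigma\text{ short}}\frac{\lambda_{0}(\Nm\fa)}{\sqrt{\Nm\fa}}+O(\eta\LL^{o(1)}).
\end{equation}

\emph{Step 2: averages over progressions.} Fix an even integer $f$, depending only on $G$, such that $\Q(\zeta_{f})$ contains every abelian subfield of the coefficient field of $G$. Let $n_{0}=(n,f)$, and let $P$ be the product of the primes which divide $n$ but not $f$. For $d\mid P$ we consider
\[
S_{d}=\frac{n_{0}}{n}\sum_{\substack{k\bmod n\\k\equiv1\,(n_{0}),\ d\mid k}}L^{(\nu)}(G,\chi^{k},1).
\]
The conditions on $k$ define one residue class $k_{d}$ modulo $n_{0}d$. Hence
\[
S_{d}=\frac1d\sum_{\sigma\in U_{d}}\chi(\sigma)^{k_{d}}A(\sigma),\qquad U_{d}=\ker(\chi^{n_{0}d}),\qquad|U_{d}|=\kappa n_{0}d.
\]
We insert \eqref{eq class}. Its error term contributes $O(\kappa\eta\LL^{o(1)})$ to $S_{d}/C$. The same holds for the short ideals which are not ambiguous, by Lemma~\ref{lemma subgroup} and \eqref{eq ramified}.

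Now let $\fr$ be ambiguous, so that $\chi(\fr)=\pm1$. If $n$ is odd, then $\chi(\fr)=1$. If $n$ is even, then $n_{0}$ is even and $k_{d}$ is odd. In both cases the class of $\fr$ lies in $U_{d}$, and $\chi(\fr)^{k_{d}}=\chi(\fr)$. Thus, uniformly for all $d\mid P$,
\begin{equation}\label{eq Sd}
\frac{S_{d}}{C}=\frac Md+O(\kappa\eta\LL^{o(1)}),\qquad M=\sum_{\fr\text{ short, ambiguous}}\chi(\fr)\frac{\lambda_{0}(\Nm\fr)}{\sqrt{\Nm\fr}}.
\end{equation}
There are only $O(\LL)$ ambiguous ideals, so we can complete the last sum to
\[
M=\prod_{\fp^{2}=(p)}\Big(1+\chi(\fp)\frac{\lambda(p)\sqrt p}{p+1}\Big)+O(\LL|D|^{-1/6}).
\]
Each factor is at least $(\sqrt p-1)^{2}/(p+1)$. By \eqref{eq ramified} it follows that $M\geq\LL^{-o(1)}$.

\emph{Step 3: sifting the exponent.} Let $\theta_{d}$ be the weights from Lemma~\ref{lemma jacobsthal}. An integer $k\equiv1\,(n_{0})$ is coprime to $n$ if and only if it is coprime to $P$. Since all the values $L^{(\nu)}(G,\chi^{k},1)$ are non-negative, \eqref{eq Sd} gives
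\[
\frac{n_{0}}{Cn}\sum_{\substack{k\in(\Z/n\Z)^{\times}\\k\equiv1\,(n_{0})}}L^{(\nu)}(G,\chi^{k},1)\geq\sum_{d\mid P}\theta_{d}\frac{S_{d}}{C}\geq\LL^{-o(1)}-O\big(\kappa\,\omega(n)^{2+\delta}\eta\LL^{o(1)}\big).
\]
By hypothesis $\kappa\,\omega(n)^{2}\eta\leq2\LL^{-\delta}$ and $\omega(n)\leq\LL^{1/2}$. So the error is $O(\LL^{-\delta/2+o(1)})$, and the right-hand side is positive for large $|D|$. Therefore $L^{(\nu)}(G,\chi^{k},1)\neq0$ for some $k\equiv1\,(n_{0})$ coprime to $n$.

The coefficient field of $G$ meets $\Q(\zeta_{n})$ inside $\Q(\zeta_{n_{0}})$. Hence there is an automorphism of $\C$ which fixes $G$ and sends $\chi$ to $\chi^{k}$. Theorem~\ref{theorem gz} now shows that $L^{(\nu)}(G,\chi,1)\neq0$.
\end{proof}

\textit{Proof of Theorems \ref{main theorem} and \ref{values theorem}.} If $\nu=1$ and \eqref{Z} holds, then $\LL/\Delta\gg\LL^{0.7004}$ by Lemma~\ref{lemma delta}~(1). If $\nu=0$ and $D$ is not exceptional in Lemma~\ref{lemma delta}~(2), then $1/\Delta\geq\LL^{0.151}$. In both cases we apply Proposition~\ref{proposition general} with $\delta=0.0003$. \qed

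\section{Proof of Theorem \ref{relations theorem}}\label{section relations proof}

Since $X_{0}(N)$ has positive genus, there is a newform $G$ of weight $2$ whose level $N'$ divides $N$. For the statement on elliptic curves we let $G$ be the newform of the given curve. Let $V$ be the set of characters $\chi$ of $\Cl(D)$ with $L'(G,\chi,1)=0$. It is stable under complex conjugation, because $L(G,\overline{\chi},s)=L(G,\chi,s)$.

\begin{Lemma}\label{lemma relations}
Let $m\in\Lambda_{D}$, or let $m$ be a relation on the elliptic curve. Then $\sum_{\sigma}m_{\sigma}\chi(\sigma)=0$ for all $\chi\notin V$. In particular, the lattice of relations has rank at most $|V|$.
\end{Lemma}

\begin{proof}
The projection $X_{0}(N)\to X_{0}(N')$ is defined over $\Q$ and maps the $z_{\sigma}$ to Heegner points of discriminant $D$. We apply it to the relation and pass to the component belonging to $G$ and $\chi$. The result is $\sum_{\sigma}m_{\sigma}\chi(\sigma)$ times the corresponding component of a Heegner point. For $\chi\notin V$ the latter is non-zero by Theorem~\ref{theorem gz}.
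\end{proof}

\textit{Proof of Theorem \ref{relations theorem}.} For (1) we may assume that $\omega(h)^{2}\leq\LL^{\delta/2}$, since otherwise the bound is trivial. We have $|\ker\chi|=(h/e)(e/\ord\chi)$. By Theorem~\ref{main theorem}, every $\chi\in V$ therefore satisfies $e/\ord\chi>\LL^{\delta/2}$.

The character group has a direct factor $\Z/e\Z$. If $x$ is the component of $\chi$ in this factor, then $e/\ord\chi$ divides $(x,e)$. It follows that
\[
\frac{|V|}{h}\cdot\frac\delta2\log\LL\leq\frac1e\sum_{x\bmod e}\log\,(x,e)\leq\sum_{p\mid h}\frac{\log p}{p-1}\ll\log(2\omega(h)).
\]
Together with Lemma~\ref{lemma relations} this proves (1).

In (2) we have $\ell>t$ for large $|D|$, so there is a unique subgroup $U$ of order $\ell$. If $\chi$ is non-trivial on $U$, then $|\ker\chi|\leq t$ and $\omega(\ord\chi)\leq1+\omega(t)\ll\log\LL$. Hence $\chi\notin V$ by Theorem~\ref{main theorem}. By Lemma~\ref{lemma relations}, the Fourier transform of every relation $m$ is supported on the characters which are trivial on $U$. This means that $m$ is constant on the cosets of $U$. \qed

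\end{document}
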